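\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\Min{\ensuremath{\mathsf{Min}}}
\newcommand\Max{\ensuremath{\mathsf{Max}}}
\newcommand\Val{\mathsf{Val}}
\newcommand\wait{\mathsf{wait}}
\newcommand\slack{\mathsf{slack}}
\newcommand\clip{\mathsf{clip}}
\newcommand\G{\mathcal G}
\newcommand\Hg{\mathcal H}
\newcommand\F{\mathcal F}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\title{Simple Priced Timed Games with Arbitrary Weights:\\
A Short Proof and a Corrected Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
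Simple priced timed games are zero-sum games with a single clock, never reset,
in which one player pays the other for waiting in locations and for taking
transitions until a target is reached. Brihaye, Geeraerts, Haddad, Lefaucheux
and Monmege (LMCS, 2022) state that, for arbitrary integer weights, the finite
value functions of these games are continuous and piecewise affine with
pseudo-polynomially many cutpoints, and that values and optimal strategies can
be computed in pseudo-polynomial time. We show that this statement cannot be
proved in full, because its pseudo-polynomial bounds are false: an acyclic game
with $O(m)$ locations and non-negative integer weights of magnitude $O(m)$ can
have at least $2^m-1$ cutpoints. We give a short, self-contained proof of all
the rest of the theorem, with corrected bounds. They are exponential in
general, and pseudo-polynomial when the number of distinct rates is fixed.
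\end{abstract}

\section{Introduction}

A controller that must bring a real-time system to a goal at low cost, whatever
its environment does, can be seen as a player in a \emph{priced timed game}.
Such a game is played on a timed automaton~\cite{AD94} whose locations are
shared between two players, \Min{} and \Max. The owner of the current location
chooses a delay and a transition. Delays are charged at the \emph{rate} of the
location, and transitions have their own weights. Player \Min{} wants to reach
a final location as cheaply as possible, and \Max{} opposes this. The game is
\emph{simple} (an SPTG for short) if its only timing constraint is a deadline:
one clock runs from $0$ to $1$ and is never reset. The value of a location is
then a function of the time $t$ left before the deadline.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[>=latex,minimum size=6mm,inner sep=1pt,font=\small]
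  \node[draw,circle,label=above:urgent] (a) at (0,0) {$\ell_1$};
  \node[draw,rectangle,label=above:$-2$] (b) at (1.8,0) {$\ell_2$};
  \node[draw,circle,label=above:urgent] (c) at (3.6,0) {$\ell_3$};
  \node[draw,circle,double,label=below:$4t-2$] (d) at (0,-1.5) {};
  \node[draw,circle,double,label=below:$1$] (e) at (2.8,-1.5) {};
  \node[draw,circle,double,label=below:$2-4t$] (f) at (4.4,-1.5) {};
  \path[->] (a) edge (b) (b) edge (c) (a) edge (d) (c) edge (e) (c) edge (f);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[>=latex,xscale=4,yscale=.9,font=\small]
  \draw[->] (0,0) -- (1.1,0) node[right] {$t$};
  \draw[->] (0,-2.1) -- (0,1.4);
  \node[left] at (0,1) {$1$};
  \node[left] at (0,-2) {$-2$};
  \node[above] at (1,0) {$1$};
  \draw[dashed] (0,1) -- (.25,1) -- (1,-2) node[right] {$\ell_3$};
  \draw[dotted,thick] (.25,1) -- (.5833,.3333)
    node[midway,above right] {$\ell_2$};
  \draw[very thick] (0,-2) -- (.5833,.3333) -- (1,-.5) node[right] {$\ell_1$};
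\end{tikzpicture}
\caption{An SPTG and its value functions. Circles belong to \Min, the square to
\Max, and double circles are final. All transitions have weight $0$.}
\label{fig:ex}
\end{figure}

Consider the game of Figure~\ref{fig:ex}, in which final locations charge a
cost that depends on $t$, and waiting is forbidden in the locations marked
urgent. The value of $\ell_3$ is $\min(1,2-4t)$. In $\ell_2$, whose rate is
$-2$, \Max{} does best to wait until at most $1/4$ time units are left, which
gives the value $\min(1,3/2-2t)$. Hence the value of $\ell_1$ is
$\min(4t-2,\,3/2-2t)$. Waiting has created a new affine piece, $3/2-2t$, and
the value of $\ell_1$ changes sign twice although each final cost does so at
most once. The difficulty in solving SPTGs is to control how often this can
happen.

\subsection*{Related work.}
Priced timed games were studied in~\cite{ABM04,BCFL04}, and their value problem
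is undecidable with several clocks~\cite{BJM15}. Games with one clock and
non-negative weights reduce to SPTGs. These were first solved by making
locations urgent one after the other~\cite{BLMR06,Rut11}. Hansen, Ibsen-Jensen
and Miltersen~\cite{HIM13} then solved them by a sweep backwards in time,
analysed through strategy iteration. Fearnley, Ibsen-Jensen and
Savani~\cite{FIS20} proved PSPACE-hardness and built SPTGs with exponentially
many cutpoints; the weights of these games are exponential once scaled to
integers. A pseudo-polynomial algorithm for games with two rates taken from
$\{-d,0,d\}$ appears in~\cite{BGKMMT14}.

SPTGs with arbitrary weights were solved in exponential time by Brihaye,
Geeraerts, Haddad, Lefaucheux and Monmege~\cite{BGHLM15}. The main theorem of
their journal article~\cite[Theorem~3.4]{BGHLM22} makes a stronger claim, in
three parts:
\begin{enumerate}
\item[(A)] every value function is infinite, or continuous and piecewise
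affine; both players have optimal strategies if all values are finite; and
these objects are computable;
\item[(B)] the number of cutpoints is pseudo-polynomial, that is, polynomial
when weights are written in unary;
\item[(C)] the computation takes pseudo-polynomial time.
\end{enumerate}
Their argument combines Martin's determinacy theorem, a separate continuity
theorem, an induction on the non-urgent locations and a geometric study of the
value functions. Monmege, Parreaux and Reynier~\cite{MPR25} later built on that
work to prove decidability for one-clock games with resets and arbitrary
weights.

\subsection*{Contributions.}
Claim~(B) is false (Theorem~\ref{thm:lower}). So is~(C), when value functions
are output as lists of pieces, as they are in~\cite{BGHLM22}. We therefore do
not prove the theorem as published. We prove~(A) in full, and we prove~(B)
and~(C) for every fixed number of distinct rates (Theorem~\ref{thm:main}).
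Without that restriction our bounds are exponential, which recovers the main
theorem of~\cite{BGHLM15}. We know of no earlier counterexample to~(B).

The proof of Theorem~\ref{thm:main} consists of four elementary lemmas. It
constructs a continuous piecewise affine function, and checks that both players
can guarantee it. Determinacy and continuity then need no proof of their own,
and there is no induction on games and no strategy iteration. Termination
follows from one monotonicity argument (Lemma~\ref{lem:count}).

Several ingredients are borrowed. The backward sweep, with slopes obtained from
a finite game, is the idea of~\cite{HIM13}, whose analysis also sorts locations
by rate. Value iteration for untimed games and switching strategies come
from~\cite{BGHM17}. Negative-cycle strategies, and the treatment of waiting as
a move to a new final location, are used as in~\cite{BGHLM15,BGHLM22}. Our
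slacks are the usual reduced costs of shortest-path theory. The counterexample
follows~\cite{FIS20} in using locations as $\min$ and $\max$ gates and in
doubling the number of pieces at each level. Its new feature is to obtain the
doubling from two rates that differ by $1$, rather than from weights $2^{-i}$.

\section{Simple priced timed games}\label{sec:def}

\subsection{Notations and definitions}

We use the model of~\cite{BGHLM22}, but describe a clock value $\nu\in[0,1]$ by
the \emph{remaining time} $t=1-\nu$. All slopes are taken with respect to $t$.

An SPTG $\G$ has a finite set of locations $L=L_\Min\uplus L_\Max\uplus L_f$,
where $L_f\neq\emptyset$ is the set of \emph{final} locations, a set
$L_u\subseteq L\setminus L_f$ of \emph{urgent} locations, and a set of
transitions $\Delta\subseteq(L\setminus L_f)\times L$. A transition belongs to
the owner of its source. Each transition has a weight $\pi(\ell,\ell')\in\Z$,
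and each non-final location has a rate $\pi(\ell)\in\Z$. Each final location
has an affine \emph{final cost} with rational coefficients, which we write
$\varphi_\ell(t)=c_\ell+\pi(\ell)\,t$. In this way, final locations have a rate
too.

In a configuration $(\ell,t)\in(L\setminus L_f)\times[0,1]$, the owner of
$\ell$ chooses a transition $(\ell,\ell')$ and a time $u\in[0,t]$, with $u=t$
if $\ell$ is urgent. This \emph{move} leads to $(\ell',u)$ and costs
$\pi(\ell)(t-u)+\pi(\ell,\ell')$. The \emph{price} of a play that ends in
$(\ell,t)$ with $\ell\in L_f$ is the sum of the costs of its moves, plus
$\varphi_\ell(t)$. A play that never reaches $L_f$ has price $+\infty$. By
adding self-loops to deadlocks, we may thus assume that every non-final
location has an outgoing transition.

A \emph{strategy} of a player chooses a move after each finite play ending in
one of that player's locations. The \emph{upper value} of a configuration is
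the infimum, over the strategies of \Min, of the supremum of the prices of the
resulting plays. The \emph{lower value} is defined dually, and is at most the
upper value. If they always coincide, the game is \emph{determined} and we
write $\Val(\ell,t)$ for both. A strategy is \emph{optimal} if it guarantees
the value from every configuration. A \emph{cutpoint} of a piecewise affine
function is a point where its slope changes.

A strategy is \emph{finite positional} if, for each location, $[0,1]$ splits
into finitely many intervals with rational endpoints, on each of which the
strategy takes a fixed transition, either at once or after waiting until the
end of the interval. A \emph{switching strategy} follows one finite positional
strategy during the first $K$ moves of the play, and another one afterwards.

We let $n=|L|$, and $W$ be the largest absolute weight of a transition. We let
$P$ be the least positive integer that bounds $W$, all $|\pi(\ell)|$ and all
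$|c_\ell|$. Finally, $k\leq n$ is the number of distinct rates of the locations
of $L\setminus L_u$, final ones included. In a play that reaches $L_f$, the
delays and the time left at the end add up to at most $1$, so that
\begin{equation}\label{eq:price}
  |\,\text{price}-\text{total weight of the transitions}\,|\leq 2P .
\end{equation}

\subsection{Main results}

\begin{thm}\label{thm:main}
Every SPTG $\G$ is determined. Each function $\Val(\ell,\cdot)$ is constantly
$+\infty$, constantly $-\infty$, or continuous and piecewise affine. The
cutpoints of all these functions are rational, and divide $[0,1]$ into
\[N\leq\big(4n^3(W+1)\big)^{k-1}\]
intervals. If all values are finite, \Max{} has an optimal finite positional
strategy and \Min{} has an optimal switching strategy. The value functions and
these strategies can be computed in time polynomial in $N$, $P$ and the size of
$\G$. This is exponential in general, and pseudo-polynomial for fixed $k$.
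\end{thm}

An exponential dependence on $k$ cannot be avoided, even in very restricted
games.

\begin{thm}\label{thm:lower}
For every $m\geq1$, there is an acyclic SPTG with $O(m)$ locations, no urgent
location, final cost $0$, and all rates and weights in $\{0,\dots,6m+6\}$, in
which some value function has at least $2^m-1$ cutpoints.
\end{thm}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, which can be read
independently of Sections~\ref{sec:untimed} and~\ref{sec:general}.

\subsection{Proof strategy}

The proof of Theorem~\ref{thm:main} maintains a single invariant. Given
$v\in\R^L$, let
\[\slack_v(\ell,\ell')=\pi(\ell,\ell')+v(\ell')-v(\ell)\]
for each transition $(\ell,\ell')$. The transition is \emph{tight} if its slack
is $0$. The vector $v$ is \emph{stable} if the transitions of \Min{} have
non-negative slack and those of \Max{} have non-positive slack.

A \emph{choice} $\sigma$ assigns to each non-final location an outgoing
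transition, or possibly, if the location is not urgent, the symbol $\wait$. The
graph $\G_\sigma$ consists of the transitions of \Min{} chosen by $\sigma$ and
of \emph{all} the transitions of \Max.

\begin{defi}
A pair $(v,\sigma)$ is a \emph{certificate at time $t$} if
\begin{enumerate}
\item[(C1)] $v$ is stable, and $v(\ell)=\varphi_\ell(t)$ for all $\ell\in L_f$;
\item[(C2)] every transition chosen by $\sigma$ is tight;
\item[(C3)] every cycle of $\G_\sigma$ has negative weight.
\end{enumerate}
\end{defi}

The weight of a cycle is the sum of its slacks, and under (C1) and (C2) no
transition of $\G_\sigma$ has positive slack. In their presence, (C3) therefore
says exactly that \emph{no cycle of $\G_\sigma$ consists of tight transitions
only}.

We find a certificate at time $0$ (Lemma~\ref{lem:untimed}), and show that a
certificate can always be extended affinely for a while
(Lemma~\ref{lem:step}). Boundedly many extensions reach time $1$
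(Lemma~\ref{lem:count}), and the resulting function is the value
(Lemma~\ref{lem:verify}).

\section{SPTGs with no time left}\label{sec:untimed}

At $t=0$, an SPTG is a game on a finite graph. We solve it by the value
iteration of~\cite{BGHM17}, and include the proof for completeness.

\begin{lem}\label{lem:untimed}
In time polynomial in $P$ and the size of $\G$, one can compute a partition
$L=L_{+\infty}\uplus L_{-\infty}\uplus L_\R$ and a pair $(v,\sigma)$ such that:
\begin{enumerate}
\item \Max{} can avoid $L_f$ from $L_{+\infty}$, and \Min{} can force a visit
to $L_f$ from everywhere else;
\item from $L_{-\infty}$, \Min{} can force such a visit with an arbitrarily low
total weight of transitions;
\item every transition leaving $L_\R$ is a transition of \Min{} to
$L_{+\infty}$ or of \Max{} to $L_{-\infty}$;
\item $(v,\sigma)$ is a certificate at time $0$ for the game restricted to
$L_\R$, the choice $\sigma$ never waits, and $|v(\ell)|\leq nP$ on $L_\R$.
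\end{enumerate}
\end{lem}

\begin{proof}
Let $\F(x)(\ell)$ be $c_\ell$ if $\ell$ is final, and otherwise the minimum or
maximum, according to the owner of $\ell$, of $\pi(\ell,\ell')+x(\ell')$ over
the transitions $(\ell,\ell')$. Let $x^0(\ell)$ be $c_\ell$ on $L_f$ and
$+\infty$ elsewhere, and let $x^{i+1}=\F(x^i)$. As $\F$ is monotone, the
sequence is non-increasing, and its limit $v$ satisfies $v=\F(v)$. We partition
$L$ according to whether $v(\ell)$ is $+\infty$, $-\infty$ or real. By
induction, if $x^i(\ell)<+\infty$ then \Min{} can force a visit to $L_f$ from
$\ell$ with a total weight at most $x^i(\ell)+P$. Items 1 to 3 follow from this
and from $v=\F(v)$, as does (C1) on $L_\R$.

The finite entries of $x^i$ lie in the discrete set
$Z=\Z+\{c_\ell\mid\ell\in L_f\}$. Hence each $\ell\in L_\R$ has a \emph{rank},
the least $i$ with $x^i(\ell)=v(\ell)$. Let $\ell$ be non-final, of rank $i$.
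If it belongs to \Min, let $\sigma(\ell)$ attain the minimum that defines
$x^i(\ell)$. If it belongs to \Max, let $\sigma(\ell)$ be any tight transition.
Whenever $(\ell,\ell')$ is the chosen transition of \Min, or any tight
transition of \Max, we have
\[v(\ell)\leq\pi(\ell,\ell')+v(\ell')\leq\pi(\ell,\ell')+x^{i-1}(\ell')
  \leq x^i(\ell)=v(\ell).\]
So this transition is tight and decreases the rank, which proves (C2) and (C3).
Following $\sigma$ from $\ell$ gives a simple tight path to $L_f$, whence
$|v(\ell)|\leq nP$.

To compute $v$, run the same iteration, but replace each entry below $-nP$ by
$-\infty$. The new iterates are non-increasing and lie between $v$ and the old
ones, so they converge to $v$, and they yield $\sigma$ in the same way. An
entry leaves $+\infty$ within $n-1$ rounds or never, so finite entries stay in
$Z\cap[-nP,nP]$. The iteration is thus stationary after $O(n^3P)$ rounds.
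\end{proof}

By items 1 and 2 and by~\eqref{eq:price}, the upper and lower values are
$+\infty$ on $L_{+\infty}$ and $-\infty$ on $L_{-\infty}$, for all $t$. By
item~3, a player who leaves $L_\R$ lets the opponent secure as good a price as
desired. Strategies of the game restricted to $L_\R$ thus extend to $\G$ with
the same guarantees. By items 1 and 3, \Min{} can still force a visit to $L_f$
in the restricted game. It is therefore enough to prove Theorem~\ref{thm:main}
for that game, and \emph{we assume in the next section that $L=L_\R$.}

\section{Solving general SPTGs}\label{sec:general}

\subsection{The sweep}

\begin{lem}\label{lem:step}
From a certificate $(v,\sigma)$ at time $t<1$, one can compute a vector $d$ and
a choice $\sigma'$ with the following properties. Let $v_u=v+(u-t)d$, and let
$t'$ be the largest $u\leq1$ such that $v_u$ is stable. Then:
\begin{enumerate}
\item $t'>t$, and $(v_u,\sigma')$ is a certificate at time $u$ for all
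$u\in[t,t']$;
\item each $d(\ell)$ is the rate of a location of $L\setminus L_u$;
\item if $\ell$ is a non-urgent location of \Min{} (respectively, \Max), then
$d(\ell)\leq\pi(\ell)$ (respectively, $d(\ell)\geq\pi(\ell)$), with equality
when $\sigma'(\ell)=\wait$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a game $\Hg$ whose rates and weights are all $0$. Keep the locations
of $\G$ and the transitions that are tight for $v$. Give each final location
$\ell$ the constant final cost $\pi(\ell)$. From each non-urgent, non-final
location $\ell$, add a transition, named $\wait$, to a new final location of
constant cost $\pi(\ell)$.

By (C2), $\sigma$ selects a transition of $\Hg$ in each non-final location. By
(C3), \Min{} reaches a final location of $\Hg$ by following $\sigma$. Hence,
when Lemma~\ref{lem:untimed} is applied to $\Hg$, the set $L_{+\infty}$ is
empty. So is $L_{-\infty}$, since all weights are $0$. We obtain a certificate
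$(d,\sigma')$ for the whole of $\Hg$. As $\Hg$ has no negative cycle, the graph
$\Hg_{\sigma'}$ is acyclic. Following $\sigma'$ therefore leads to a final
location of $\Hg$, and $d$ is constant along the way, which gives item~2.
Item~3 is (C1) and (C2) for the transitions $\wait$.

For item~1, note that $d(\ell)=\pi(\ell)$ on $L_f$, and that
\[\slack_{v_u}(\ell,\ell')=\slack_v(\ell,\ell')+(u-t)\big(d(\ell')-d(\ell)\big).\]
If the transition is tight for $v$, this has the sign required by stability for
all $u\geq t$, because $d$ is stable in $\Hg$; it is identically $0$ if the
transition is chosen by $\sigma'$. Any other slack is non-zero at $u=t$, and
keeps its sign for $u$ close to $t$. Thus $t'>t$ and, slacks being affine in
$u$, (C1) and (C2) hold on $[t,t']$. Finally, the transitions of $\G_{\sigma'}$
that are tight for $v$ lie in the acyclic graph $\Hg_{\sigma'}$. This proves
(C3), a condition that does not depend on $u$.
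\end{proof}

The \emph{sweep} starts at $t_0=0$ with the certificate of
Lemma~\ref{lem:untimed}, whose choice we call $\sigma_0$, and applies
Lemma~\ref{lem:step} as long as time $1$ is not reached. The $j$th application
produces an interval $[t_{j-1},t_j]$, called \emph{phase $j$}, a vector $d_j$
and a choice $\sigma_j$. The vectors $v_u$ fit together into continuous
functions $V(\ell,\cdot)$, of slope $d_j(\ell)$ in phase $j$. Since $t_j$ is
maximal, consecutive phases satisfy $d_{j+1}\neq d_j$.

\subsection{The number of cutpoints}

\begin{lem}\label{lem:count}
The sweep has at most $B^{k-1}$ phases, where $B=4n^3(W+1)$.
\end{lem}

\begin{proof}
Let $\lambda_1<\dots<\lambda_k$ be the rates of the locations of
$L\setminus L_u$. An \emph{$i$-block} is a finite sequence of consecutive
phases in which, for each $i'<i$, the set of locations of slope $\lambda_{i'}$
does not change. Every finite sequence of consecutive phases is a $1$-block. In
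a $k$-block the vector $d_j$ is constant, so there is a single phase. It is
thus enough to split each $i$-block into at most $B$ blocks of level $i+1$.

Fix an $i$-block, starting at time $a$. The set $Y$ of locations of slope at
least $\lambda_i$ is the same in all its phases. For $\ell\in Y$, the function
\[g_\ell(t)=V(\ell,t)-\lambda_it\]
is therefore non-decreasing on the block. Call $\ell$ \emph{flat} in phase $j$
if $d_j(\ell)=\lambda_i$.

\medskip\noindent
\emph{Claim. If $\ell$ is flat in phase $j$ of the block, but not in some
earlier phase of the block, then some transition $(\ell,\ell')$ of
$\G_{\sigma_j}$ is tight throughout phase $j$.}

\smallskip
Let $p<j$ be the last such earlier phase. Then $d_p(\ell)>d_j(\ell)$, so $\ell$
is not final. We use item~3 of Lemma~\ref{lem:step}.
\begin{itemize}
\item If $\ell$ belongs to \Min, then $\sigma_j(\ell)\neq\wait$, since
otherwise $d_p(\ell)\leq\pi(\ell)=d_j(\ell)$. The transition $\sigma_j(\ell)$
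is as required.
\item If $\ell$ belongs to \Max, then $\sigma_p(\ell)\neq\wait$, since
otherwise $d_p(\ell)=\pi(\ell)\leq d_j(\ell)$. So $\sigma_p(\ell)$ is a
transition $(\ell,\ell')$, tight throughout phase $p$. Hence
$d_p(\ell')=d_p(\ell)$ and $\ell'\in Y$. On $[t_p,t_j]$ the function $g_\ell$
is constant, so the slack $\pi(\ell,\ell')+g_{\ell'}-g_\ell$ is non-decreasing.
It starts at $0$ and, by stability, is never positive. It therefore stays at
$0$.
\end{itemize}
This proves the claim.

The location $\ell'$ is again flat in phase $j$, so the claim can be iterated.
By (C3), the resulting path repeats no location. Thus, from every location
$\ell$ that is flat in phase $j$, a tight path of fewer than $n$ transitions
leads to a location $\ell^\circ$ that has been flat since time $a$. The
constant value of $g_\ell$ in phase $j$ is then
\[g_{\ell^\circ}(a)+z\qquad\text{for some }\ell^\circ\in Y
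  \text{ and some integer $z$ with }|z|\leq nW.\]
There are at most $n(2nW+1)$ such numbers. As $g_\ell$ increases strictly when
$\ell$ is not flat, distinct maximal runs of phases in which $\ell$ is flat
give distinct numbers. So each location enters or leaves the set of flat
locations at most $2n(2nW+1)$ times. This set changes at most
$2n^2(2nW+1)<B$ times, and cutting the block at these changes gives at most $B$
blocks of level $i+1$.
\end{proof}

The sweep thus ends with $t_N=1$ for some $N\leq B^{k-1}$. The cutpoints of the
functions $V(\ell,\cdot)$, taken together, are exactly $t_1,\dots,t_{N-1}$.

\subsection{Optimal strategies}

\begin{lem}\label{lem:verify}
\Max{} has a finite positional strategy that guarantees a price at least
$V(\ell,t)$ from every configuration $(\ell,t)$, and \Min{} has a switching
strategy that guarantees a price at most $V(\ell,t)$.
\end{lem}

\begin{proof}
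Define the \emph{excess} of a move of cost $c$ from $(\ell,t)$ to $(\ell',u)$
as
\[c+V(\ell',u)-V(\ell,t)=
  \big[\pi(\ell)(t-u)-V(\ell,t)+V(\ell,u)\big]+\slack_{V(\cdot,u)}(\ell,\ell').\]
The price of a play from $(\ell,t)$ to a final location is $V(\ell,t)$ plus the
sum of the excesses. By item~3 of Lemma~\ref{lem:step} and by stability, both
terms on the right are non-negative for a move of \Min, and non-positive for a
move of \Max.

Let $I_0=\{0\}$ and $I_j=(t_{j-1},t_j]$ for $1\leq j\leq N$. Each player has
the following \emph{canonical} strategy. In $(\ell,t)$ with $t\in I_j$, let
$i\leq j$ be the largest index with $\sigma_i(\ell)\neq\wait$; it exists since
$\sigma_0$ never waits. Take the transition $\sigma_i(\ell)$ at time
$u=\min(t,t_i)\in I_i$. This strategy is finite positional. Its moves have
excess $0$, since $V(\ell,\cdot)$ has slope $\pi(\ell)$ in phases
$i+1,\dots,j$, and the transition is tight at time $u$.

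The canonical strategy of \Max{} is therefore as required, because plays that
avoid $L_f$ have price $+\infty$. Player \Min{} follows its canonical strategy
for the first $K=(2N+7)n^2P$ moves. It then switches to an attractor strategy,
which never waits and reaches $L_f$ within $n$ moves. A play that ends before
the switch has price at most $V(\ell,t)$.

Consider the first $K$ moves of any other play. At most $N$ of them go from one
set $I_j$ to another. The others form at most $N+1$ walks, each inside one
graph $\G_{\sigma_j}$. A walk decomposes into simple cycles and a path of fewer
than $n$ transitions. So all but at most $(N+1)n$ of the $K$ transitions are
grouped into cycles of length at most $n$, each of weight at most $-1$ by (C3).
With~\eqref{eq:price}, the price of the whole play is at most
\[(N+1)nW-\frac{K-(N+1)n}{n}+nW+2P\;\leq\;(2N+5)nP-\frac Kn\;=\;-2nP.\]
This is at most $V(\ell,t)$, since $|V(\ell,0)|\leq nP$ and all slopes lie in
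$[-P,P]$.
\end{proof}

\subsection{Computing the value functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:verify}, the game is determined, $\Val=V$, and the two
strategies are optimal. Lemma~\ref{lem:count} gives the bound on $N$.

Each phase requires one call to Lemma~\ref{lem:untimed}, on a game with at most
$2n$ locations whose final costs are rates of $\G$, and polynomially many
arithmetic operations. It remains to bound the size of the numbers. Let $Q$ be
the product of the denominators in the final costs of $\G$; it is a common
denominator of the vector $V(\cdot,0)$. The length of phase $j$ is either
$1-t_{j-1}$, or a slack at time $t_{j-1}$ divided by a difference of two rates.
By induction, $t_j$ and $V(\cdot,t_j)$ have a common denominator at most
$Q(2PQ)^j$. Their absolute values are at most $2nP$, so their bit size is
polynomial in $N$ and the size of $\G$.
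\end{proof}

\section{SPTGs with small weights and exponentially many cutpoints}
\label{sec:lower}

We now prove Theorem~\ref{thm:lower} by iterating the phenomenon of
Figure~\ref{fig:ex}. Fix $m\geq1$, and let
\[S=3m+3,\qquad h_i=(2S-1)^{-i},\qquad \alpha_i(t)=St-2i.\]

\subsection{From circuits to games}

For a continuous function $f$ on $[0,1]$ and $s\geq0$, let
\[(D_sf)(t)=\max_{0\leq u\leq t}\big(f(u)-s(t-u)\big).\]
This function follows $f$, but cannot fall at a speed greater than $s$. In
particular, $D_0f$ is the running maximum of $f$. Suppose that $f\leq h$ on
$[0,a]$, that $f(a)=h$, and that $f$ is piecewise affine with slopes at most
$-s$ on $[a,b]$. Then the maximum is attained at $u=a$, that is,
\begin{equation}\label{eq:lag}
  (D_sf)(t)=h-s(t-a)\qquad\text{for all }t\in[a,b].
\end{equation}

A \emph{circuit} is a finite list of functions on $[0,1]$. Each of them is
either an input $a+bt$ with integers $|a|,|b|\leq S$, or is obtained from
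earlier ones as $-f$, $\min(f,g)$, $\max(f,g)$, or $D_sf$ with an integer
$0\leq s\leq S$. All these functions are continuous and piecewise affine, with
slopes in $[-S,S]$. Indeed, $(D_sf)(t)+st$ is the running maximum of $f(t)+st$,
so every slope of $D_sf$ is $-s$ or a slope of $f$.

\begin{lem}\label{lem:circuit}
For every circuit of length $q$, there is an acyclic SPTG with at most $2q+1$
locations, no urgent location, final cost $0$, and rates and weights in
$\{0,\dots,2S\}$, in which $\hat f(t)=f(t)+S+St$ is the value function of some
location, for every $f$ in the circuit.
\end{lem}

\begin{proof}
We create one final location and, for each $f$ in the list, two locations with
values $\hat f$ and $\widehat{-f}$. Negation then needs no new location. The
game is acyclic, so its values are given by backward induction. Transitions
have weight $0$ unless stated otherwise.
\begin{itemize}
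\item For an input $a+bt$, take a location of \Max{} of rate $S+b\geq0$, with a
transition of weight $S+a$ to the final location. Its value is $S+a+(S+b)t$.
The opposite of an input is again an input.
\item For $\max(f,g)$, take a location of \Max{} of rate $0$, with transitions
to the locations of $f$ and $g$. For $\min(f,g)$, take instead a location of
\Min{} of rate $2S$. Waiting is useless in both, since $\hat f$ and $\hat g$
have slopes in $[0,2S]$. The opposites are $\min(-f,-g)$ and $\max(-f,-g)$.
\item For $D_sf$, take a location of \Max{} of rate $S-s$, with a transition to
the location of $f$. Its value is
$\max_{u\leq t}\big(\hat f(u)+(S-s)(t-u)\big)=(D_sf)(t)+S+St$. Dually, for
$-D_sf$, take a location of \Min{} of rate $S+s$, with a transition to the
location of $-f$.\qedhere
\end{itemize}
\end{proof}

Since $f$ and $\hat f$ have the same cutpoints, it remains to find a circuit of
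length $O(m)$ containing a function with at least $2^m-1$ cutpoints.

\subsection{Producing small constants}

The numbers $h_i$ are not available as inputs, so we first build them. Let
$w_0=1$ and, for $1\leq i\leq m$,
\[w_i=D_0\max\Big(0,\ \min\big(\alpha_i,\ D_{S-1}\min(w_{i-1},-\alpha_i)\big)\Big).\]

\begin{lem}\label{lem:walls}
For $0\leq i\leq m$, we have $0\leq w_i\leq h_i$ on $[0,1]$, and $w_i(t)=h_i$
for $t\geq(2i+1)/S$.
\end{lem}

\begin{proof}
This is clear for $i=0$. For $i\geq1$, let $h=h_{i-1}$ and $a=(2i-h)/S$, so
that $\alpha_i(t)=-h+S(t-a)$. As $a\geq(2i-1)/S$, the induction hypothesis
shows that $\min(w_{i-1},-\alpha_i)$ is at most $h$ everywhere, and equals
$h-S(t-a)$ for $t\geq a$. The outer minimum in the definition of $w_i$ is
negative for $t\leq a$. By~\eqref{eq:lag}, for $t\geq a$ it equals
\[\min\big(-h+S(t-a),\ h-(S-1)(t-a)\big).\]
This function has maximum $h/(2S-1)=h_i$. The maximum is reached when
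$\alpha_i(t)=h_i$, hence before time $(2i+1)/S$. The lemma follows, since $D_0$
is the running maximum.
\end{proof}

In particular, $w_i=h_i$ on $J=[(2m+1)/S,\,1]$ for all $i\leq m$.

\subsection{Doubling the number of pieces}

Let $\clip(f,w)=\max(-w,\min(f,w))$. We define $f_0=\clip(\alpha_{m+1},w_0)$
and, for $1\leq i\leq m$,
\[f_i=\clip\Big(\min\big(D_{S-i}f_{i-1},\ D_{S-i}(-f_{i-1})\big),\ w_i\Big).\]
By Lemma~\ref{lem:walls}, $|f_i|\leq h_i$ on the whole of $[0,1]$. A
\emph{rising ramp} of $f_i$ is an interval $[a,b]\subseteq J$ on which $f_i$
goes from $-h_i$ to $h_i$, with all slopes at least $S-i$. A \emph{falling
ramp} is an interval of $J$ on which $-f_i$ does so.

\begin{lem}\label{lem:double}
For $1\leq i\leq m$, every ramp of $f_{i-1}$ contains a rising ramp of $f_i$
followed by a falling ramp of $f_i$.
\end{lem}

\begin{proof}
Let $[a,b]$ be the ramp, $h=h_{i-1}$ and $s=S-i$. Note that
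$2S/3\leq s\leq S-1$ and $h_i\leq h/3$. Let $f$ be the one of $f_{i-1}$ and
$-f_{i-1}$ that increases on $[a,b]$; its slopes there are at least $s+1$. In
both cases, $f_i=\clip(\min(D_sf,D_s(-f)),h_i)$ on $[a,b]$. We study the two
terms of this minimum.

By~\eqref{eq:lag}, $D_s(-f)$ coincides on $[a,b]$ with $e(t)=h-s(t-a)$.

For $u\leq a$, we have both $f(u)\leq h$ and $f(u)\leq-h+S(a-u)$. Averaging
these bounds with coefficients $1/3$ and $2/3$ gives
$f(u)\leq-h/3+s(a-u)$. As $f$ increases on $[a,b]$, it follows that
$f\leq D_sf\leq\max(f,-h/3)$ there. Since $-h/3\leq-h_i$, clipping erases the
difference between $D_sf$ and $f$, and
\[f_i=\clip\big(\min(f,e),h_i\big)\qquad\text{on }[a,b].\]

Now $f(a)=-h\leq-h_i$. Moreover $b-a\geq2h/S$, so that
$e(b)\leq h-2hs/S\leq-h/3\leq-h_i$. The function $f-e$ equals $-2h$ at $a$, is
positive at $b$, and has slopes at least $2s+1$. It thus vanishes at a single
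point $\theta\in(a,b)$, with $\theta-a\leq2h/(2s+1)$, and
\[f(\theta)=e(\theta)\geq h-\frac{2hs}{2s+1}=\frac h{2s+1}\geq\frac h{2S-1}=h_i.\]
Hence $\min(f,e)$ crosses the whole band $[-h_i,h_i]$ upwards on $[a,\theta]$,
with slopes at least $s+1$, and then downwards on $[\theta,b]$, with slope
$-s$. These crossings are the two ramps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The function $f_0$ has the ramp $[(2m+1)/S,(2m+3)/S]$. By
Lemma~\ref{lem:double}, $f_m$ has $2^m$ ramps with disjoint interiors,
alternately rising and falling. It therefore has at least $2^m-1$ cutpoints.
The definitions of the $w_i$ and the $f_i$ form a circuit of length $O(m)$, and
Lemma~\ref{lem:circuit} turns it into the required game, with rates and weights
at most $2S=6m+6$.
\end{proof}

\begin{rem}
These games have size polynomial in $m$ when written in unary. They contradict
the bound on cutpoints in Theorem~3.4 of~\cite{BGHLM22}, and its explicit form
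$O(W^4n^9)$ in Theorem~5.13 there, which would be $O(m^{13})$. They also
contradict the pseudo-polynomial bounds on value functions derived in Section~6
of that article, including the one for non-negative weights.

There is a gap in the proof of~\cite[Lemma~5.12]{BGHLM22}. That proof applies
Lemma~5.8 of the same article, which bounds a number of steps in one
\emph{fixed} game, to the games obtained by making some locations urgent. These
games depend on a clock value $r$, through the final costs that stand for
waiting until $r$. The parameter is left out of the notation in that proof, but
it changes at each step, and each new value may bring new final costs.
\end{rem}

\section{Conclusion}

SPTGs with arbitrary weights can be solved by moving one certificate backwards
from the deadline. Determinacy, the shape of the value functions and optimal
strategies all follow from this construction. The number of cutpoints is
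pseudo-polynomial when the number $k$ of rates is fixed, and can be exponential
otherwise, even with unary non-negative weights. We leave two questions open.
The first is whether $k$ must appear in the exponent of $n$ and $W$, or whether
a bound $2^{O(k)}(n(W+1))^{O(1)}$ holds. The second is the complexity of
computing the value of a \emph{single} configuration with unary weights, which
a lower bound on the number of cutpoints does not settle.

\end{document}
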